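\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{rmk}{Remark}
\newtheorem{example}{Example}
\newtheorem{defn}{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Stab}{\mathrm{Stab}}

\begin{document}

\title{The Freiheitssatz in groups with unique roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Groups in which every element has a unique root of every order ($\Q$-groups, or $\mathcal D$-groups)
form a variety. In 1993 Baumslag asked whether there is a Freiheitssatz for one-relator groups in this
variety. The literal analogue of Magnus' theorem is false. We show that the theorem does hold, for
arbitrary relators with rational exponents, when the letters occurring in the relator are replaced by
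its essential letters. The proof uses affine actions on spaces of formal series. It also shows that
every generating set of a $\Q$-group with $n$ generators and $m<n$ relators contains $n-m$ elements
that freely generate a free $\Q$-subgroup.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:1}

In this paper we formulate and prove a Freiheitssatz for one-relator groups in the variety of groups
with unique roots.

\subsection{The Freiheitssatz in groups}

Let $r$ be a cyclically reduced word in an alphabet $X$, and let $Y\subset X$ omit a letter that occurs
in $r$. The Freiheitssatz of Magnus \cite{Ma} says that $Y$ freely generates a free subgroup of
$\langle X\mid r\rangle$.

Two lines of generalization are relevant here. Brodskii \cite{Br} and Howie \cite{Ho} extended the
theorem to one-relator products of locally indicable groups. Romanovskii \cite{Ro} proved that in a
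presentation with $n$ generators and $m<n$ relators some $n-m$ of the generators freely generate a free
subgroup, and Wilson \cite{Wi} showed that such elements can be found in every generating set. The
arguments of Romanovskii and Wilson rest on linear algebra over division rings. Peterson and Thom
\cite{PT} later obtained free subgroups in a similar way from cocycles with values in affiliated
operators.

\subsection{$\Q$-groups}

A {\em $\Q$-group} is a group in which every element has exactly one $n$-th root for each
$n\geqslant 1$. Baumslag \cite{Ba1} studied these groups under the name of $\mathcal D$-groups. They
form a variety of algebras, so there are free $\Q$-groups $F(X)$ and presentations
$\langle X\mid R\rangle_\Q$. A free $\Q$-group is obtained from a free group by repeatedly adjoining
roots. This description was extended to completions of CSA-groups by Myasnikov and Remeslennikov
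\cite{MR}, and made effective for torsion-free hyperbolic groups by Kharlampovich and Myasnikov
\cite{KM}. Jaikin-Zapirain \cite{Ja} proved Baumslag's conjecture that $F(X)$ is residually
torsion-free nilpotent. The following question is Problem 4 of \cite{Ba2}. We know of no earlier
answer to it.

\medskip

{\bf Problem.} {\it Is there a Freiheitssatz for one-relator $\Q$-groups?}

\medskip

The difficulty is that uniqueness of roots creates new relations. For instance, $axax^{-1}=1$ says that
$(ax)^2=x^2$, and in a $\Q$-group this forces $a=1$. Thus Magnus' statement fails as it stands. His
method does not transfer either, since a one-relator group need not embed in the corresponding
$\Q$-group. Moreover, the relator may itself contain nested roots.

In this example, deleting the letter $x$ gives the equivalent relation $a^2=1$. We prove that a
deletable letter is the only obstruction, where equivalence is tested in locally indicable $\Q$-groups.
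Call a letter {\em inessential} for $r\in F(X)$ if deleting it from $r$ does not change the solutions of
$r=1$ in any such group, and {\em essential} otherwise. Theorem \ref{th:main} says that
\begin{itemize}
\item every set of generators that omits an essential letter freely generates a free $\Q$-subgroup of
$\langle X\mid r\rangle_\Q$;
\item all inessential letters can be deleted simultaneously, and every $r\neq1$ has an essential letter.
\end{itemize}
So deletion of inessential letters takes the place of cyclic reduction, and for relators reduced in this
sense Magnus' theorem holds verbatim. Theorem \ref{th:def} is the analogue of the theorem of Romanovskii
and Wilson. The role of local indicability is discussed in Remark \ref{rem:scope}.

The main step is Theorem \ref{th:ext}, which recognizes free products of $\Q$-groups by means of a
derivation. The idea of certifying by derivations that a root is adjoined freely is due to
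Jaikin-Zapirain \cite{Ja}, who worked inside free pro-$p$ groups and used Lewin's criterion \cite{Le}
for amalgams. The groups that arise here need not be residually nilpotent, and we argue instead with
supports of formal series. Apart from Bass--Serre theory, the proofs use only the result of Gr\"ater
quoted as Theorem \ref{th:gr}.

\section{Preliminaries}
\label{sec:2}

\subsection{$\Q$-groups and their presentations}

A $\Q$-group is torsion-free, and its elements have well defined rational powers. For $u\neq1$ the
subgroup $u^\Q=\{u^q\mid q\in\Q\}$ is isomorphic to $\Q$. A {\em $\Q$-subgroup} is a subgroup closed
under extraction of roots. Every group homomorphism between $\Q$-groups preserves rational powers, so it
is determined by its values on a set that generates the domain as a $\Q$-group.

For $Y\subseteq X$ we identify $F(Y)$ with the $\Q$-subgroup of $F(X)$ generated by $Y$. For
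$r\in F(X)$ we write $r_Y$ for the image of $r$ under the retraction $F(X)\to F(Y)$ that sends
$X\setminus Y$ to $1$.

A group is {\em locally indicable} if each of its nontrivial finitely generated subgroups maps onto
$\mathbb Z$. Let $\LL$ be the class of locally indicable $\Q$-groups. It is closed under
$\Q$-subgroups and cartesian products. For $R\subseteq F(X)$, let $\langle X\mid R\rangle_\LL$ be the
quotient of $F(X)$ by the intersection of the kernels of all homomorphisms that map $F(X)$ to a group in
$\LL$ and kill $R$. This group belongs to $\LL$, and it is a quotient of $\langle X\mid R\rangle_\Q$.

\begin{defn}
\label{de:ess}
Elements $r,r'\in F(X)$ are {\em equivalent}, written $r\sim r'$, if
$$\varphi(r)=1\iff\varphi(r')=1$$
for every $L\in\LL$ and every homomorphism $\varphi:F(X)\to L$. A letter $x\in X$ is {\em essential}
for $r$ if $r\not\sim r_{X\setminus\{x\}}$. We denote the set of essential letters by $E(r)$, and call
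$r$ {\em reduced} if $r\in F(E(r))$.
\end{defn}

Endomorphisms of $F(X)$ preserve $\sim$. Hence equivalent elements have the same essential letters.

\subsection{Formal series}

Every locally indicable group $G$ has a Conradian left order (see \cite{Br} and
\cite[Section 2]{Gr}). Fix one, and let $\Q((G))$ be the space of functions $f:G\to\Q$ with
well-ordered support. The rule $(gf)(h)=f(g^{-1}h)$ makes it a faithful left $\Q[G]$-module. The
following theorem builds on work of Dubrovin and of Jaikin-Zapirain and L\'opez-\'Alvarez \cite{JL}.

\begin{thm}[Corollary 8.4 \cite{Gr}]
\label{th:gr}
If $G$ is locally indicable and the left order is Conradian, then the rational closure of $\Q[G]$ in
$\mathrm{End}_\Q(\Q((G)))$ is a division ring.
\end{thm}

We denote this division ring by $\D$. In particular, the elements
$$1-g\ \ (g\neq1)\qquad\text{and}\qquad\sigma_n(g)=1+g+\cdots+g^{n-1}\ \ (g\in G,\ n\geqslant1)$$
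are nonzero, so they act bijectively on $\D$ and on $\Q((G))$.

\subsection{Fox derivatives}
\label{sub:fox}

A {\em derivation} from a group to a left module is a map $\delta$ with
$\delta(gh)=\delta(g)+g\delta(h)$. Derivations to a module $W$ are the same as homomorphic sections
$g\mapsto(\delta(g),g)$ of the semidirect product with $W$.

\begin{lem}
\label{le:semi}
If $G\in\LL$, then $\D\rtimes G\in\LL$.
\end{lem}
{\it Proof.} We have $(v,g)^n=(\sigma_n(g)v,g^n)$, and $\sigma_n(g)$ is invertible. So roots exist and
are unique. A nontrivial finitely generated subgroup either has nontrivial image in $G$ or lies in the
$\Q$-vector space $\D$. In both cases it maps onto $\mathbb Z$.

\hfill $\square$

Let $G=\langle X\mid R\rangle_\LL$, and let $F(X)$ act on $\D$ through the projection $\pi:F(X)\to G$.
By Lemma \ref{le:semi}, for each $x\in X$ there is a derivation $\partial_x:F(X)\to\D$ with
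$\partial_x(x)=1$ and $\partial_x(x')=0$ for the other letters $x'$. These are the derivatives of Fox
\cite{Fo}, extended to rational exponents.

Since $\delta(g^n)=\sigma_n(g)\delta(g)$, the zero set of a derivation from $F(X)$ or $G$ to $\D$ is a
$\Q$-subgroup. Such derivations form a right $\D$-vector space.

\begin{lem}
\label{le:descend}
A derivation $\delta:F(X)\to\D$ that vanishes on $R$ factors through a derivation $G\to\D$.
\end{lem}
{\it Proof.} The homomorphism $f\mapsto(\delta(f),\pi(f))$ kills $R$, and its target $\D\rtimes G$
belongs to $\LL$. So it kills $\ker\pi$.

\hfill $\square$

\section{Marked graphs}
\label{sec:3}

\subsection{The affine action}

Throughout Sections \ref{sec:3} and \ref{sec:4} we fix a group $G\in\LL$, a set $Y$, and derivations
$\delta_y:G\to\D$ for $y\in Y$. Let $V=\Q((G))^Y$ be the cartesian power. We regard its elements as
functions on $G\times Y$, with $G$ acting on the first coordinate. The restriction of such a function
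to any subset, extended by zero, again lies in $V$. For $H\leqslant G$, let $V_H$ consist of the
functions supported in $H\times Y$.

Let ${\bf 1}\in\Q((G))$ be the indicator function of the identity. Then
$$\delta(g)=\big(\delta_y(g){\bf 1}\big)_{y\in Y}$$
defines a derivation $\delta:G\to V$, and hence an {\em affine action}
$$g\cdot v=gv+\delta(g).$$
We always write the affine action with a dot and the linear action without one. Thus
$g\cdot v-g\cdot v'=g(v-v')$. Stabilizers of points of $V$ refer to the affine action.

Every $u\neq1$ has exactly one fixed point in $V$, namely
$$p_u=(1-u)^{-1}\delta(u).$$
By uniqueness, every element that commutes with $u$ fixes $p_u$. In particular $u^\Q$ fixes $p_u$.

\subsection{Marked graphs are trees}

\begin{defn}
Let $K\leqslant G$. A {\em marked $K$-graph} is a connected bipartite graph $T$, possibly with multiple
edges, whose vertices are colored black and white and on which $K$ acts preserving colors. Each black
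vertex $s$ is marked by a point $p(s)\in V$ and each white vertex $\omega$ by a set
$Z_\omega\subseteq G\times Y$, so that
\begin{itemize}
\item[(M1)] $p(ks)=k\cdot p(s)$ and $Z_{k\omega}=kZ_\omega$ for $k\in K$;
\item[(M2)] the sets $Z_\omega$ are pairwise disjoint;
\item[(M3)] if two distinct edges join $\omega$ to $s$ and to $s'$, then $p(s')-p(s)$ is nonzero and is
supported in $Z_\omega$.
\end{itemize}
\end{defn}

\begin{lem}
\label{le:tree}
Let $T$ be a marked $K$-graph. Then
\begin{enumerate}
\item[(a)] $T$ is a tree;
\item[(b)] for distinct black vertices $s,s'$, the function $p(s')-p(s)$ is nonzero and is supported in
the union of the sets $Z_\omega$ with $\omega\in[s,s']$;
\item[(c)] a nontrivial element of $K$ fixes at most one black vertex.
\end{enumerate}
\end{lem}
{\it Proof.} Consider a path $s_0,\omega_1,s_1,\ldots,\omega_m,s_m$ with $m\geqslant1$, without
backtracking, in which the white vertices $\omega_i$ are distinct. In the sum
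$$p(s_m)-p(s_0)=\sum_{i=1}^m\big(p(s_i)-p(s_{i-1})\big)$$
the terms are nonzero and are supported in the disjoint sets $Z_{\omega_i}$. So $p(s_m)\neq p(s_0)$.
This excludes simple cycles and proves (a) and (b). An element fixing two black vertices fixes two
distinct points of $V$, so it is trivial.

\hfill $\square$

The next lemma is what allows us to adjoin roots again and again.

\begin{lem}
\label{le:ray}
Let $T$ be a marked $K$-graph, and suppose that $u\in K$ fixes no vertex of $T$. Then
$\Stab_K(p_u)\subseteq u^\Q$.
\end{lem}
{\it Proof.} The action has no inversions, so $u$ translates an axis $\ell$ by some $n>0$. We orient
$\ell$ in the direction of translation. Choose a black vertex $o\in\ell$ and put
$$f=p_u-p(o),\qquad S=\{\omega\mid f\text{ is not identically zero on }Z_\omega\}.$$
For every $k\in\Stab_K(p_u)$, the equality $k\cdot p_u=p_u$ reads
\begin{equation}
\label{eq:ray}
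f-kf=p(ko)-p(o).
\end{equation}

We claim that $S$ is an infinite subset of $\ell$. Let $f'$ be the restriction of $f$ to the complement
of the $u$-invariant set $\bigcup_{\omega\in\ell}Z_\omega$. By (\ref{eq:ray}) for $k=u$ and Lemma
\ref{le:tree}(b), we have $f'-uf'=0$. Hence $f'=0$, and in particular $S\subseteq\ell$. Also $f\neq0$,
because $p(uo)\neq p(o)$. So $S$ is not empty.

Suppose that $S$ is finite, with first vertex $\omega_1$ and last vertex $\omega_2$. Then $f-uf$ is
nonzero both on $Z_{\omega_1}$ and on $Z_{u\omega_2}$. By (\ref{eq:ray}), the white vertices
$\omega_1$ and $u\omega_2$ lie in the interior of the segment $[o,uo]$, which has length $n$. But their
distance is at least $n$. This contradiction proves the claim.

Now let $k\in\Stab_K(p_u)$. By (\ref{eq:ray}), the sets $S$ and $kS$ differ in finitely many vertices.
Consider the ends of $T$ represented by rays that contain infinitely many vertices of $S$. There are one
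or two of them, they are ends of $\ell$, and $k$ permutes them. So $k^2$ fixes an end of $\ell$. On a
sufficiently distant ray of $\ell$ towards this end, $k^2$ acts as a shift by some integer $m$.
Therefore $k^{2n}u^{-m}$ fixes a ray pointwise. By Lemma \ref{le:tree}(c), $k^{2n}=u^m$, and so
$k\in u^\Q$.

\hfill $\square$

\section{Free extensions of $\Q$-subgroups}
\label{sec:4}

We keep the notation of Section \ref{sec:3}. In addition, we fix a $\Q$-subgroup $A\leqslant G$ and
elements $g_y\in G$, $y\in Y$, such that
\begin{equation}
\label{eq:dual}
\delta_y(A)=0,\qquad\delta_y(g_y)=1,\qquad\delta_y(g_{y'})=0\ \text{ for }y'\neq y.
\end{equation}
Thus $\delta(A)=0$, and $\delta(g_y)$ is the indicator function of the point $(1,y)$. Let $P$ be the
$\Q$-subgroup generated by $A$ and the elements $g_y$.

\begin{thm}
\label{th:ext}
Let $L$ be any $\Q$-group, let $\alpha:A\to L$ be a homomorphism, and let $l_y\in L$ for $y\in Y$. Then
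$\alpha$ extends to a homomorphism $P\to L$ that sends each $g_y$ to $l_y$. In particular, the elements
$g_y$ freely generate a free $\Q$-subgroup of $G$.
\end{thm}

We prove the theorem by building $P$ one root subgroup at a time. The induction hypothesis is the
following.

\begin{defn}
A subgroup $H\leqslant P$ containing $A$ and all the $g_y$ is {\em admissible} if
\begin{itemize}
\item[(A1)] $\delta(H)\subseteq V_H$;
\item[(A2)] every nontrivial $u\in H$ either is conjugate in $H$ to an element of $A$, or satisfies
$\Stab_H(p_u)\subseteq u^\Q$.
\end{itemize}
\end{defn}

By (A1), the affine action of $H$ preserves $V_H$. Moreover,
\begin{equation}
\label{eq:inVH}
p_u\in V_H\quad\text{for all nontrivial }u\in H.
\end{equation}
Indeed, $V$ is the direct sum of $V_H$ and the space of functions vanishing on $H\times Y$. Both
summands are $H$-submodules, so the bijection $1-u$ is bijective on each.

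\subsection{The base of the induction}

\begin{lem}
\label{le:base}
The subgroup $H_0$ generated by $A$ and the $g_y$ is the free product of $A$ and a free group with basis
$(g_y)_{y\in Y}$. It is admissible.
\end{lem}
{\it Proof.} Let $T$ have black vertices $H_0/A$ and white vertices $H_0\times Y$. Join $(k,y)$ by one
edge to $kA$ and by another edge to $kg_yA$. This graph is connected, since $A$ and the $g_y$ generate
$H_0$. Put
$$p(kA)=\delta(k),\qquad Z_{(k,y)}=\{(k,y)\}.$$
The difference $\delta(kg_y)-\delta(k)=k\delta(g_y)$ is the indicator function of $(k,y)$. So $T$ is a
marked $H_0$-graph, and hence a tree.

The stabilizers of edges and white vertices are trivial, and the quotient graph is a subdivided bouquet
of circles indexed by $Y$. Bass--Serre theory \cite[Section I.5]{Se} gives the free product
decomposition.

Condition (A1) holds because it holds on generators and $V_{H_0}$ is an $H_0$-submodule. A nontrivial
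element that fixes a vertex is conjugate into $A$, and Lemma \ref{le:ray} applies to all other
nontrivial elements. This proves (A2).

\hfill $\square$

\subsection{The induction step}

\begin{lem}
\label{le:step}
Let $H$ be admissible, and let $w\in H$ be such that $B=w^\Q$ is not contained in $H$. Put $C=H\cap B$
and $K=\langle H,B\rangle$. Then $K=H\ast_C B$, and $K$ is admissible.
\end{lem}
{\it Proof.} The $H$-conjugates of $A$ are $\Q$-subgroups contained in $H$, so $w$ lies in none of them.
By (A2),
\begin{equation}
\label{eq:C}
\Stab_H(p_w)=C.
\end{equation}
Let $T$ have black vertices $K/B$, white vertices $K/H$ and edges $K/C$, where $kC$ joins $kB$ to $kH$.
This graph is connected. Put
$$p(kB)=k\cdot p_w,\qquad Z_{kH}=kH\times Y.$$
Conditions (M1) and (M2) are clear, and it is enough to check (M3) at the vertex $H$. Two distinct edges
at this vertex have the form $hC\neq h'C$ with $h,h'\in H$. The points $h\cdot p_w$ and $h'\cdot p_w$
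lie in $V_H$ by (\ref{eq:inVH}), and they are distinct by (\ref{eq:C}). So (M3) holds. Hence $T$ is a
tree, and $K=H\ast_CB$ by \cite[Section I.4]{Se}. Lemma \ref{le:tree}(b) also gives
\begin{equation}
\label{eq:B}
\Stab_K(p_w)=B.
\end{equation}

For $b\in B$ we have $\delta(b)=p_w-bp_w\in V_K$. Together with (A1) for $H$, this gives (A1) for $K$.

Now we check (A2) for a nontrivial $u\in K$. The condition is invariant under conjugation in $K$, so
there are three cases.

\smallskip

{\bf Case 1.} The element $u$ fixes no vertex of $T$. Then Lemma \ref{le:ray} applies.

\smallskip

{\bf Case 2.} The element $u$ is conjugate into $B$. We may assume that $u\in B$. Then $p_u=p_w$ and
$u^\Q=B$, and (\ref{eq:B}) applies.

\smallskip

{\bf Case 3.} The element $u$ lies in $H$ and is not conjugate into $B$. Put $q=p_u\in V_H$. By
(\ref{eq:C}), $q\notin H\cdot p_w$. Let $k\in K\setminus H$, and let $s$ and $s'$ be the first and the
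last black vertex on the geodesic from $H$ to $kH$. Then
$$k\cdot q-q=\big(p(s)-q\big)+\big(p(s')-p(s)\big)+\big(k\cdot q-p(s')\big).$$
Both $s$ and $k^{-1}s'$ are adjacent to the vertex $H$, so $p(s)$ and $p(k^{-1}s')$ belong to
$H\cdot p_w$. Hence the first term is a nonzero element of $V_H$. The third term equals
$k(q-p(k^{-1}s'))$ and is supported in $kH\times Y$. The second term vanishes on $H\times Y$ by Lemma
\ref{le:tree}(b), because $H\notin[s,s']$. Therefore $k\cdot q\neq q$.

Thus $\Stab_K(p_u)=\Stab_H(p_u)$, and (A2) for $u$ follows from (A2) in $H$.

\hfill $\square$

\subsection{Proof of Theorem \ref{th:ext}}

Consider the pairs $(H,\varphi)$ in which $H$ is admissible and $\varphi:H\to L$ is a homomorphism that
extends $\alpha$ and sends each $g_y$ to $l_y$. Such a pair exists by Lemma \ref{le:base}. The union of
a chain of admissible subgroups is admissible, so by Zorn's lemma there is a pair $(H,\varphi)$ that is
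maximal under extension.

Suppose that $B=w^\Q\not\subseteq H$ for some $w\in H$. Define $\psi:B\to L$ by
$\psi(w^q)=\varphi(w)^q$. If $c=w^{m/n}\in H$, then $\varphi(c)^n=\varphi(w)^m$, and so
$\varphi(c)=\psi(c)$ by uniqueness of roots in $L$. By Lemma \ref{le:step}, the maps $\varphi$ and
$\psi$ define a homomorphism on the larger admissible subgroup $H\ast_{H\cap B}B$. This contradicts
maximality. Hence $H$ is a $\Q$-subgroup, that is, $H=P$.

For the last assertion take $L=F(Y)$, $\alpha=1$ and $l_y=y$. The resulting homomorphism is a left
inverse to the homomorphism $F(Y)\to P$ given by $y\mapsto g_y$.

\hfill $\square$

\section{Results and conclusions}
\label{sec:5}

\subsection{The Freiheitssatz}

The following example shows that Magnus' hypothesis has to be changed, even if conjugation in $F(X)$ is
allowed.

\begin{example}
Let $r=axax^{-1}\in F(a,x)$. We have seen that $a=1$ in $\langle a,x\mid r\rangle_\Q$. Nevertheless,
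$r$ is not conjugate to an element of $F(a)=a^\Q$. To see this, map $F(a,x)$ to the $\Q$-group
$1+tM_2(\Q[[t]])$ by $a\mapsto1+tE_{12}$ and $x\mapsto1+tE_{21}$, where $E_{ij}$ are the matrix units.
Every power of $a$ then has trace $2$, while $r$ has trace $2-t^4$.
\end{example}

Here is our answer to Baumslag's problem.

\begin{thm}
\label{th:main}
Let $r$ be a nontrivial element of the free $\Q$-group $F(X)$, and let $Y\subseteq X$.
\begin{enumerate}
\item[(1)] If $Y$ omits an essential letter of $r$, then $Y$ freely generates a free $\Q$-subgroup of
$\langle X\mid r\rangle_\Q$, and also of its quotient $\langle X\mid r\rangle_\LL$.
\item[(2)] If $Y$ contains all essential letters of $r$, then $r\sim r_Y$. In this case $r_Y$ is a
nontrivial element of $F(Y)$ that is trivial in $\langle X\mid r\rangle_\LL$.
\end{enumerate}
In particular, $E(r)$ is finite and nonempty, and $r$ is equivalent to the reduced element $r_{E(r)}$.
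\end{thm}
{\it Proof.} First we note that $F(X)\in\LL$. Indeed, by Lemma \ref{le:descend} and Theorem
\ref{th:ext}, applied with $A=1$ and the derivations $\partial_x$, the projection
$F(X)\to\langle X\mid\varnothing\rangle_\LL$ is injective. Consequently, only the trivial element is
equivalent to $1$.

Let $G=\langle X\mid r\rangle_\LL$, with $\pi$, $\D$ and $\partial_x$ as in Section \ref{sub:fox}. Put
$$J=\{x\in X\mid\partial_x(r)\neq0\}.$$
This set is finite, since $r$ lies in the $\Q$-subgroup generated by finitely many letters. We prove
the theorem with $J$ in place of $E(r)$, and then show that the two sets coincide.

\smallskip

{\bf Case 1.} There is a letter $x\in J\setminus Y$. For $y\in Y$ define a derivation $F(X)\to\D$ by
$$\delta_y(f)=\partial_y(f)-\partial_x(f)\,\partial_x(r)^{-1}\,\partial_y(r).$$
It vanishes on $r$, so it factors through $G$ by Lemma \ref{le:descend}. Condition (\ref{eq:dual}) holds
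with $A=1$ and $g_y=\pi(y)$. By Theorem \ref{th:ext}, $\pi$ is injective on $F(Y)$. Since $\pi$ factors
through $\langle X\mid r\rangle_\Q$, the group $F(Y)$ embeds there as well.

\smallskip

{\bf Case 2.} $J\subseteq Y$. Let $A=\pi(F(Y))$. For $z\in X\setminus Y$ the derivation $\partial_z$
vanishes on $r$, so it factors through $G$. It also vanishes on $A$. Thus Theorem \ref{th:ext} applies to
$A$ and the elements $\pi(z)$, $z\in X\setminus Y$, and here $P=G$.

Let $L\in\LL$, and let $\varphi,\varphi':F(X)\to L$ be homomorphisms that agree on $Y$. We claim that
$\varphi(r)=1$ implies $\varphi'(r)=1$. If $\varphi(r)=1$, then $\varphi$ factors through $G$. By Theorem
\ref{th:ext}, the restriction of the induced map to $A$ extends to a homomorphism $\theta:G\to L$ with
$\theta(\pi(z))=\varphi'(z)$ for all $z\in X\setminus Y$. The maps $\theta\pi$ and $\varphi'$ agree on
$X$, so they are equal. Hence $\varphi'(r)=1$.

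Apply the claim, in both directions, to an arbitrary $\varphi$ and the map $f\mapsto\varphi(f_Y)$. This
gives $r\sim r_Y$. It follows that $\pi(r_Y)=1$, and that $r_Y\neq1$ because $r\neq1$.

\smallskip

Now take $Y=X\setminus\{x\}$. If $x\notin J$, then $x$ is inessential by Case 2. If $x\in J$ and $x$ were
inessential, then $r\sim r_Y$, and $r_Y$ would be a nontrivial element of $F(Y)$ killed by $\pi$. This
contradicts Case 1. So $J=E(r)$.

Finally, Case 2 shows that $J\neq\varnothing$, since $r_\varnothing=1$. It also gives $r\sim r_{E(r)}$.
Equivalent elements have the same essential letters, so $r_{E(r)}$ is reduced.

\hfill $\square$

For reduced relators we recover Magnus' statement exactly.

\begin{corollary}
\label{co:red}
Let $r\in F(X)$ be nontrivial and reduced. A subset $Y\subseteq X$ freely generates a free
$\Q$-subgroup of $\langle X\mid r\rangle_\Q$ if and only if $r\notin F(Y)$.
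\end{corollary}
{\it Proof.} If $r\notin F(Y)$, then $E(r)\not\subseteq Y$, and Theorem \ref{th:main}(1) applies. If
$r\in F(Y)$, then $r=1$ is a nontrivial relation among the elements of $Y$.

\hfill $\square$

\subsection{Recognizing essential letters}

To show that $x$ is essential, it is enough to find one assignment of the letters, in one group from
$\LL$, that satisfies exactly one of the relations $r=1$ and $r_{X\setminus\{x\}}=1$. Nothing needs to be
known about the structure of $\langle X\mid r\rangle_\Q$. We give two general tests.

Let $X$ be finite, and let $\mathfrak m$ be the ideal of series without constant term in the ring of
rational power series in noncommuting variables $\xi_x$, $x\in X$. The {\em Magnus map}
$F(X)\to1+\mathfrak m$ is defined by $x\mapsto1+\xi_x$.

\begin{corollary}
\label{co:tests}
Let $r\in F(X)$, $x\in X$, $Y=X\setminus\{x\}$. Each of the following conditions implies that $x$ is
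essential, and hence that $F(Y)$ embeds in $\langle X\mid r\rangle_\Q$.
\begin{enumerate}
\item[(a)] The variable $\xi_x$ occurs in the lowest nonconstant homogeneous component of the Magnus
series of $r$. This holds, for instance, if $x$ has nonzero exponent sum in $r$.
\item[(b)] The element $r$ is an ordinary group word, the ordinary one-relator group
$K=\langle Y\mid r_Y\rangle$ embeds in a group from $\LL$, and $r$ is not in the normal closure of $r_Y$
in the ordinary free group on $X$.
\end{enumerate}
\end{corollary}
{\it Proof.} (a) Let $U$ be that component, let $d$ be its degree, and let $U'$ be obtained from $U$ by
setting $\xi_x=0$. Modulo $\mathfrak m^{d+1}$, the Magnus series of $r$ and $r_Y$ are $1+U$ and $1+U'$.
The space $I=\mathfrak m^{d+1}+\Q U'$ is an ideal that does not contain $U$. The group
$1+\mathfrak m/I$ is a nilpotent $\Q$-group, so it belongs to $\LL$. In this group $r_Y=1$ and $r\neq1$.

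(b) Let $G=\langle X\mid r_Y\rangle_\LL$ and $A=\pi(F(Y))$. The given embedding of $K$, extended by
$x\mapsto1$, factors through $G$. So the natural map $K\to A$ is injective. The derivation $\partial_x$
factors through $G$ and vanishes on $A$. By Lemma \ref{le:base}, the group
$K\ast\langle x\rangle=\langle X\mid r_Y\rangle$ embeds in $G$. Hence $r_Y=1$ and $r\neq1$ in $G$.

\hfill $\square$

Other groups from $\LL$ give further tests. For example, let $r=x^{-1}axa^{-2}$. In nilpotent groups the
relation $r=1$ is equivalent to $a=1$. However, it is satisfied by $a:t\mapsto t+1$ and $x:t\mapsto t/2$
in the group of increasing affine maps of $\mathbb R$, which belongs to $\LL$. So $x$ is essential.

\begin{rmk}
\label{rem:scope}
{\rm The embedding in Theorem \ref{th:main}(1) and the equivalence in Corollary \ref{co:red} concern the
one-relator $\Q$-group itself. Part (2) of the theorem concerns its largest quotient in $\LL$. Thus
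Theorem \ref{th:main} determines exactly which sets of generators are free in
$\langle X\mid r\rangle_\LL$, for every $r$. For a relator that is not reduced, we have not shown that the
same is true in $\langle X\mid r\rangle_\Q$: a set containing all essential letters might still be free
there. This could happen only if $\langle X\mid r\rangle_\Q$ is not locally indicable, and we do not know
whether such a one-relator $\Q$-group exists.}
\end{rmk}

\subsection{Several relators}

The last theorem extends the results of Romanovskii \cite{Ro} and Wilson \cite{Wi} to $\Q$-groups. It
makes no assumption on the relators.

\begin{thm}
\label{th:def}
Let $\Gamma=\langle x_1,\ldots,x_n\mid r_1,\ldots,r_m\rangle_\Q$ with $m<n$, and let $S$ generate
$\Gamma$ as a $\Q$-group. Then some $n-m$ elements of $S$ freely generate a free $\Q$-subgroup of
$\Gamma$.
\end{thm}
{\it Proof.} Let $G=\langle x_1,\ldots,x_n\mid r_1,\ldots,r_m\rangle_\LL$, and write $\bar s$ for the
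image of $s\in\Gamma$ in $G$. Let $\Delta$ be the right $\D$-space of derivations $G\to\D$, and let $d$
be its dimension. A derivation is determined by its values on the generators, so $d\leqslant n$. By
Lemma \ref{le:descend}, every solution $(c_1,\ldots,c_n)\in\D^n$ of the system
$$\sum_{j=1}^n\partial_{x_j}(r_i)\,c_j=0,\qquad i=1,\ldots,m,$$
gives an element of $\Delta$ with values $c_j$ on the generators. So $d\geqslant n-m$.

The functionals $\delta\mapsto\delta(\bar s)$, $s\in S$, have zero common kernel on $\Delta$, because
the zero set of a derivation is a $\Q$-subgroup. Hence there are $s_1,\ldots,s_d\in S$ such that
$\delta\mapsto(\delta(\bar s_1),\ldots,\delta(\bar s_d))$ is an isomorphism $\Delta\to\D^d$. The
preimages of the standard basis satisfy (\ref{eq:dual}) with $A=1$ and the elements $\bar s_i$. By
Theorem \ref{th:ext}, these elements freely generate a free $\Q$-subgroup of $G$. Therefore
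$s_1,\ldots,s_d$ do the same in $\Gamma$.

\hfill $\square$

\end{document}
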